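\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{prob}{Problem}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{prop}[lem]{Proposition}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\om}{\omega}
\newcommand{\ve}{\varepsilon}
\newcommand{\vf}{\varphi}
\newcommand{\sd}{\rtimes}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ld}{\ldots}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\LL}{{\rm L}}
\newcommand{\UU}{{\rm U}}
\newcommand{\SL}{{\rm SL}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\PGL}{{\rm PGL}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\diag}{diag}
\newcommand{\pf}{\noindent{\it Proof.\/} }
\newcommand{\epf}{~$\blacktriangle$\medskip}

\begin{document}

\begin{center}
{\LARGE\bf Element orders in covers and in\\[2mm] automorphism groups of $\LL_n(q)$ and $\UU_n(q)$}

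\vspace{0.5cm}
Claude. Autonomous unpublished manuscript
\end{center}

\hfill UDC 512.54

\begin{abstract}
Let $L$ be ${\rm PSL}_n(q)$ or ${\rm PSU}_n(q)$, $n\ge5$, other than ${\rm PSU}_5(2)$ and
${\rm PSU}_7(2)$. We prove that the semidirect product of $L$ with any nonzero module in the
defining characteristic has an element whose order does not occur even in $\Aut L$. This fails
for the two excluded groups and for infinitely many groups with $n=4$. We also bound the number
of such orders from below, with an asymptotically optimal exponent. As an application, an almost
simple group with socle ${\rm PSL}_n(q)$, $n\ge5$, is recognizable by spectrum from its covers if
it contains no outer diagonal automorphism, and the converse holds unless $n-1$ is a power of the
characteristic.
\end{abstract}

\section{Introduction}

A finite group $G$ with a normal subgroup $K$ is called a {\it cover} for $H\cong G/K$, and the
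cover is {\it proper} if $K\ne1$. We write $\om(G)$ for the {\it spectrum} of $G$, that is, its set
of element orders, and $\mu(G)$ for the set of those members of $\om(G)$ that are maximal under
divisibility. A group $H$ is {\it recognizable from its covers} if no proper cover for $H$ has
spectrum $\om(H)$. Problem 14.60 of the Kourovka notebook \cite{k} asked whether the simple groups
$\LL_n(q)$, $n\ge3$, have this property. That question comes down to modules in the defining
characteristic, and we study the following sharper form of it. As usual,
$\LL_n^+(q)=\LL_n(q)={\rm PSL}_n(q)$ and $\LL_n^-(q)=\UU_n(q)={\rm PSU}_n(q)$.

\begin{prob}\label{prob}
Let $W$ be a nonzero module in the defining characteristic for a simple group $L=\LL_n^\ve(q)$.
Must $W\sd L$ have an element whose order is not the order of any automorphism of $L$? How many
such orders must there be?
\end{prob}

Zavarnitsine \cite{z} proved that $\om(W\sd L)\ne\om(L)$ for $n\ge5$, and for $n=4$ with $q$ prime
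or even. Grechkoseeva and Skresanov \cite{gs} settled the other groups with $n=4$. Together with
work of Grechkoseeva \cite{g11,g15} and others, this shows that the only nonabelian simple groups
not recognizable from their covers are ${}^3D_4(2)$, $\UU_5(2)$ and certain $\UU_3(q)$, see
\cite[Corollary 1]{gs}. The whole problem of recognition by spectrum has since been solved for
simple groups \cite{gsv}.

These results on covers provide one order outside $\om(L)$, and it may well lie in $\om(\Aut L)$.
For example, if $n=5$ and $q>2$ is even, the order found in \cite{z} is $2r$ with $r$ dividing
$q^2+1$, and it already occurs in the extension of $L$ by a graph automorphism. We answer the first
question of Problem~\ref{prob} for all $n\ge5$.

\begin{thm}\label{main}
Let $L=\LL_n^\ve(q)$, where $\ve\in\{+,-\}$, $q=p^m$ and $n\ge5$, and let
$L\ne\UU_5(2),\UU_7(2)$. Then $\om(W\sd L)\not\subseteq\om(\Aut L)$ for every nonzero $L$-module
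$W$ over a field of characteristic $p$.
\end{thm}

The second question has an asymptotic answer.

\begin{thm}\label{many}
There are absolute constants $n_0$ and $C$ such that, for $L$ and $W$ as in Theorem~\ref{main} and
$n\ge n_0$,
$$
\bigl|\,\mu(W\sd L)\setminus\om(\Aut L)\,\bigr|\ \ge\
\max\bigl\{\,|\mu(L)|,\ 2^{\sqrt{n/2}}\,\bigr\}\cdot\exp(-Cn^{1/3}\log n).
$$
\end{thm}

If the action is trivial, every member of $\mu(W\sd L)$ equals $\lcm(p,t)$ for some $t\in\mu(L)$,
so the left-hand side is at most $|\mu(L)|$. Hence its minimum over all $W$ is
$|\mu(L)|^{1-o(1)}$ as $n\to\infty$, uniformly in $q$ and $\ve$. On the logarithmic scale, then,
$W\sd L$ has at least as many new maximal orders as $L$ has maximal orders altogether.

We take from \cite{z} the use of weights, and the idea of looking for a block-diagonal element
with many sets of eigenvalues whose product is $1$. What we add is control of the automorphisms
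that centralize such an element, the use of elements of mixed order in characteristic $2$, and the
counting.

Theorem~\ref{main} allows us to pass from simple to almost simple groups.

\begin{cor}\label{as}
Let $L=\LL_n(q)$, where $q=p^m$ and $n\ge5$, and let $L\le H\le\Aut L$.

$(i)$ If $H\cap\PGL_n(q)=L$, then $H$ is recognizable from its covers.

$(ii)$ If $H\cap\PGL_n(q)\ne L$ and $n-1$ is not a power of $p$, then $H$ is not recognizable from
its covers.

$(iii)$ If $H\le\PGL_n(q)$ and $n-1$ is a power of $p$, then $H$ is recognizable from its covers.
\end{cor}

The case $H=\PGL_n(q)$ of $(ii)$ is not new, as it follows from Buturlakin's description of the
spectrum \cite{but}. We do not settle the other groups $H$ with $n-1$ a power of $p$, nor the
unitary analogue of the corollary.

Finally, the restrictions in Theorem~\ref{main} are necessary.

\begin{prop}\label{exc}
$(i)$ Let $V$ be the natural module, and let $(L,W)$ be $(\UU_5(2),V)$ or $(\UU_7(2),\wedge^2V)$.
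Then $\om(W\sd L)\subseteq\om(\Aut L)$.

$(ii)$ For each $\ve$ and each prime $p\ge13$, there are infinitely many powers $q$ of $p$ such
that $P=\PGL_4^\ve(q)$ has a finite nonzero module $W$ of characteristic $p$ with
$\om(W\sd P)=\om(P)$.
\end{prop}

The construction in $(ii)$ is modelled on the example proposed by Zavarnitsine \cite{z4} for
$\LL_4(13^{24})$. By \cite{gs}, no such example exists for the simple group itself, but the idea
works for $\PGL_4^\ve(q)$.

\section{Preliminaries}

Let $F$ be the algebraic closure of $\FF_p$. Unless stated otherwise, $n\ge5$ and
$$
Q=\ve q,\quad S=\SL_n^\ve(q),\quad L=\LL_n^\ve(q),\quad P=\PGL_n^\ve(q),\quad A=\Aut L,
$$
and $d=|P:L|=\gcd(n,Q-1)$. Let $\vf$ raise matrix entries to the $p$th power and let $\tau$ be the
inverse-transpose map, so that $\GL_n^-(q)$ consists of the fixed points of $\vf^m\tau$ in
$\GL_n(F)$. The group $A/P$ has order $2m$. It is $\la\vf\ra\times\la\tau\ra$ if $\ve=+$, and
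$\la\vf\ra$ with $\vf^m=\tau$ if $\ve=-$. For $x\in\vf^i\tau^jP$ we call $u=(-1)^jp^i$ an
{\it exponent} of $x$. The automorphism of $S$ that induces $x$ raises the eigenvalues of each
matrix to the power $u$.

The multiset of eigenvalues of an element of $\GL_n^\ve(q)$ is invariant under
$\theta\mapsto\theta^Q$, and every invariant multiset of $n$ elements of $F^\times$ comes from a
semisimple element. By an {\it orbit} we mean an orbit of this map. The length of the orbit of
$\theta$ is the order of $Q$ modulo $|\theta|$.

An element $h$ of finite order is {\it active} on a module if the operator
$1+h+\ld+h^{|h|-1}$ is nonzero on it. The following facts are standard.

\begin{lem}\label{norm}
Let $K$ be an elementary abelian normal $r$-subgroup of a group $G$, let $H=G/K$ be finite, and let
$h\in H$.

$(i)$ If $h$ is active on $K$, then $r|h|\in\om(G)$. If $G=K\sd H$, every member of
$\om(G)\setminus\om(H)$ arises in this way.

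$(ii)$ Let $s$ and $v$ be the $r'$-part and the $r$-part of $h$. Then $h$ is active if and only if
$(v-1)^{|v|-1}$ is nonzero on $C_K(s)$. For $v=1$ this means $C_K(s)\ne0$.
\end{lem}
\pf The $|h|$th powers of the preimages of $h$ form a coset in $K$ of the image of the above
operator, and this coset is the image itself if $G$ splits. This gives $(i)$. The operator is the
product of $\sum s^i$, a nonzero multiple of the projection onto $C_K(s)$, and
$\sum v^i=(v-1)^{|v|-1}$. This gives $(ii)$.\epf

For a partition $\pi=(n_1,\ld,n_s)$, put $M(\pi)=\lcm(|Q^{n_1}-1|,\ld,|Q^{n_s}-1|)$.

\begin{lem}\label{spec}
The set $\om(L)$ consists of the divisors of the following numbers, where $k\ge1$:
\begin{enumerate}
\item[$(a)$] $M(\pi)$, where $\pi$ is a partition of $n$ with at least three parts;
\item[$(b)$] $p^kM(\pi)$, where $\pi$ is a partition of $n-p^{k-1}-1$ with at least two parts;
\item[$(c)$] $M(n)/(d\,|Q-1|)$; \ $M(n_1,n_2)/\gcd(n/\gcd(n_1,n_2),Q-1)$ for $n_1+n_2=n$; \
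$p^kM(n_1)/d$ for $n_1=n-p^{k-1}-1>0$; \ and $p^k$ if $n=p^{k-1}+1$.
\end{enumerate}
\end{lem}
\pf See \cite[Corollary 3]{but}.\epf

Let $b\ge2$. A {\it witness} for $b$ is a prime power $r$, coprime with $pd$, modulo which $Q$ has
order $b$. It is {\it strong} if $m$ divides the order of $p$ modulo $r$. For a natural number $t$,
put $t^\flat=t/\gcd(t,2m)$. Define
$$
t_b=|Q^{b/2}+1|\quad\text{for even }b,\qquad
t_b=\frac{Q^b-1}{Q-1}\quad\text{for odd }b,
$$
and call $b$ {\it good} if $t_b^\flat$ is divisible by a witness for $b$.

\begin{lem}\label{wit}
$(i)$ Let $p$ be odd. If $b\ge3$, then $t_b^\flat$ is divisible by a strong witness for $b$. The
number $2$ is good if $m>1$ and $Q\ne-9$.

$(ii)$ Let $p=2$. Every $b\ge2$ is good, unless $Q=-2$ and $b\in\{2,3\}$.

$(iii)$ Let $p=2$, $Q=q_0^2>4$ and $u=\pm q_0$. Then $t_3^\flat$ is divisible by a witness for $3$
modulo which $u$ has order $6$.
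\end{lem}
\pf Put $\nu=b$ if $\ve=+$. If $\ve=-$, put $\nu=2b$, $b/2$ or $b$ according as $b$ is odd, twice
an odd number, or divisible by $4$. Suppose that $p$ has order $m\nu$ modulo an odd prime $r$. Then
$r>m$ and $Q$ has order $b$ modulo $r$, so $r$ is a strong witness dividing $t_b^\flat$. By
Zsigmondy's theorem \cite{zs}, such a prime exists unless $m\nu=1$, or $m\nu=2$ and $p$ is odd, or
$(p,m\nu)=(2,6)$. Note that $\nu\ge3$ for $b\ge3$.

In $(i)$ this leaves $b=2$ and $Q=-p^2$ with $p>3$, where $3$ is a suitable witness. In $(ii)$ it
leaves
$$
(Q,b)=(2,6),\ (4,3),\ (8,2),\ (-4,6),\ (-64,2).
$$
Here $t_b^\flat=9,21,3,63,21$, and the witnesses are $9,7,3,7,7$, respectively.

In $(iii)$, $m\ge4$ is even. For $u=q_0$ take a prime modulo which $2$ has order $3m$. For $u=-q_0$
take $7$ if $m=4$, and a prime modulo which $2$ has order $3m/2$ if $m>4$.\epf

Let $b$ be good and let $\theta\in F^\times$ have order $t_b$. The orbit of $\theta$ has length $b$
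and product $1$. For even $b$ it consists of $b/2$ pairs of mutually inverse elements. Let
$g_b\in\SL_b^\ve(q)$ have this orbit as its set of eigenvalues. Denote by $\Sigma B$ the sum of the
members of a set $B$. If $B$ consists of good numbers and $\Sigma B\le n$, let $g_B\in S$ be the
block-diagonal matrix with blocks $g_b$, $b\in B$, and an identity block of size $n-\Sigma B$. Let
$t_B$ be the order of its image in $L$.

We say that $t$ {\it carries} $B$ if $t^\flat$ is divisible by a witness for each $b\in B$. As
witnesses are coprime with $d$, every witness that divides $t_b^\flat$ for some $b\in B$ also
divides $t_B^\flat$. In particular, $t_B$ carries $B$.

A finite set $B$ of integers greater than $1$ is {\it rigid} if $\lcm(B')>\Sigma B'$ for every
subset $B'$ with at least two members. Singletons and coprime pairs are rigid.

Let $x\in A$. Then $x^{2m}\in P$, so the part of $x^{2m}$ of order coprime with $pd$ lies in $L$.
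It has a unique preimage $y(x)\in S$ of the same order. By uniqueness, $y(x)$ is fixed by the
automorphisms of $S$ that induce the elements of $\la x\ra$.

\begin{lem}\label{orb}
Let $B$ be rigid, let $\Delta=n-\Sigma B\ge0$, and let $t$ carry $B$. Suppose that $t$ divides the
order of $x\in A$. Let $O_1,\ld,O_s$ be the distinct orbits of eigenvalues of $y(x)$, and let $B_j$
be the set of members of $B$ that divide $|O_j|$. Then

$(i)$ every eigenvalue of $y(x)$ has multiplicity at most $\max\{1,\Delta\}$;

$(ii)$ if $b\in B$, $b>\Delta$, and $r$ is a witness for $b$ dividing $t^\flat$, then every
exponent of every element of $\la x\ra$ is a power of $Q$ modulo $r$;

$(iii)$ $B=\bigcup B_j$, and $B_j=\{|O_j|\}$ for all but at most $\Delta$ indices $j$.
\end{lem}
\pf A witness for $b$ that divides $t^\flat$ divides $|y(x)|$. Being a prime power, it divides the
order of some eigenvalue, whose orbit then has length divisible by $b$. Thus $B=\bigcup B_j$. By
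rigidity, $|O_j|\ge\Sigma B_j$, with equality only if $B_j=\{|O_j|\}$. Let $f_j$ be the
multiplicity of the eigenvalues in $O_j$. From $n=\sum f_j|O_j|$ we get
\begin{equation}\label{def}
\Delta=\sum_j\Bigl((f_j-1)|O_j|+\bigl(|O_j|-\Sigma B_j\bigr)\Bigr)
+\Bigl(\sum_j\Sigma B_j-\Sigma B\Bigr),
\end{equation}
where all terms are nonnegative. This proves $(iii)$. If $f_j\ge2$, the $j$th summand equals $f_j$
when $|O_j|=1$, and is at least $2(f_j-1)\ge f_j$ otherwise. This proves $(i)$.

If $b>\Delta$, the last term of (\ref{def}) shows that $b$ lies in only one $B_j$. So the
eigenvalues of order divisible by $r$ form a single orbit. If $\theta$ is one of them and $u$ is an
exponent as in $(ii)$, then $\theta^u$ is also one of them. Hence $\theta^u=\theta^{Q^i}$ for some
$i$, and $u\equiv Q^i\pmod r$.\epf

\begin{lem}\label{non}
$(i)$ Let $B$ be rigid with $\Sigma B\in\{n-1,n\}$, and let $t$ be coprime with $p$ and carry $B$.
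If $p$ is odd, assume that $t^\flat$ is divisible by a strong witness for some $b\in B$. If $p=2$,
assume that $B$ contains an odd number and, when $\ve=+$, an even number as well. Then
$pt\notin\om(A)$.

$(ii)$ Let $p=2$, and let $B$ be a set of good numbers of the form $\{3\}$ or $\{c,c+1\}$ with
$\Sigma B=n-2$. Then $4t_B\notin\om(A)$.
\end{lem}
\pf Suppose that $x\in A$ has the order in question, and let $z$ be its $p$-part. If $z\in P$, then
$z$ is the image of a unipotent matrix commuting with $y(x)$. By Lemma~\ref{orb}$(i)$, the Jordan
blocks of this matrix have size $1$ in $(i)$ and at most $2$ in $(ii)$. This is impossible, as
$|z|=p$ and $|z|=4$, respectively. Therefore the image of $\la x\ra$ in $A/P$ has a subgroup of
order $p$.

Let $p$ be odd. Then $p$ divides $m$, and this subgroup is generated by $\vf^{2m/p}$. By
Lemma~\ref{orb}$(ii)$, we have $p^{2m/p}\equiv Q^i$, and hence $p^{4m/p}\equiv p^{2mi}$, modulo a
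strong witness. So $m$ divides $4m/p$, which is false.

Let $p=2$. Some element of $\la x\ra$ has exponent $u$, where either $u=-1$, or $Q=q_0^2$ and
$u=\pm q_0$. Modulo a witness for an odd number, the group $\la Q\ra$ has odd order and does not
contain $-1$. Modulo a witness for an even number, $\la Q\ra$ has even order and contains no square
root of $Q$. By Lemma~\ref{orb}$(ii)$, this proves $(i)$, and also $(ii)$ except when $B$ is $\{3\}$
or $\{2,3\}$, $Q=q_0^2$ and $u=\pm q_0$. In that case, Lemmas \ref{wit}$(iii)$ and \ref{orb}$(ii)$
force $Q=4$.

So $L=P=S$ is $\SL_5(4)$ or $\SL_7(4)$, with $t_B=21$ or $105$, and $A/P$ is a four-group. The
witness $7$ excludes the exponents $-1$ and $-2$, whence $x\in\vf P$. The matrix $x^2\in S$
commutes with $x$, so it is similar to its image under $\vf$. Its invariant factors therefore have
coefficients in $\FF_2$. Thus $42\in\om(\GL_5(2))$ or $70\in\om(\GL_7(2))$. However, elements of
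order $21$ in $\GL_5(2)$ and of order $35$ in $\GL_7(2)$ have distinct eigenvalues and commute with
no involution.\epf

Let $R(n)$ be the number of rigid sets $B$ with $\Sigma B\le n$. All implied constants below are
absolute. We use the fact that a natural number not exceeding $n$ has $O(n^{1/3})$ divisors.

\begin{lem}\label{count}
Let $n$ be sufficiently large.

$(i)$ $R(n)\ge2^{\lfloor\sqrt{n/2}\rfloor}$ and $|\mu(L)|\le R(n)\exp(O(n^{1/3}))$.

$(ii)$ There are at least $R(n)\,n^{-n^{1/3}-3}$ rigid sets $B$ such that $\Sigma B=n-1$,
$\min B\ge4$, $\max B$ is even, and $B$ contains an odd number.
\end{lem}
\pf $(i)$ Put $a=\lfloor\sqrt{n/2}\rfloor$. The set $\{a+1,\ld,2a\}$ has sum at most $n$, so for
the first inequality it suffices to show that it is rigid. Let $B'$ be a subset with at least two
members, let $N=\lcm(B')$, and let $Y=N/\max B'$. The numbers $N/b$, $b\in B'$, are distinct
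integers in $[Y,2Y)$. Hence the sum of their reciprocals is less than $1$, that is, $\Sigma B'<N$.

There are $O(n)$ numbers in Lemma~\ref{spec}$(c)$. Any other member of $\mu(L)$ is a number
$p^kM(\pi)$ from $(a)$ or $(b)$, with $0\le k<n$. As long as $\pi$ has two or more parts greater
than $1$ whose least common multiple does not exceed their sum, replace them by this multiple and
the appropriate number of $1$'s. We end with a partition $\pi^*$ whose parts greater than $1$ are
distinct and form a rigid set. Each part of $\pi$ divides a part of $\pi^*$. If $\pi^*$ has at
least three parts, then $p^kM(\pi^*)\in\om(L)$, and $M(\pi)=M(\pi^*)$ by maximality. This accounts
for at most $nR(n)$ numbers. Otherwise each part of $\pi$ divides one of two numbers not exceeding
$n$. Since $M(\pi)$ depends only on the set of parts, this accounts for at most
$\exp(O(n^{1/3}))$ numbers.

$(ii)$ Let $B$ be rigid with $\Sigma B\le n$, so that $|B|\le\sqrt{2n}$. Put
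$k=\lceil n^{1/3}\rceil$. Delete from $B$ its $k$ largest members (all of them if $|B|<k$) and the
numbers $2$ and $3$, and call the result $B_0$. The members of $B_0$ are at most $n^{2/3}$, and
$\Sigma B_0\le n(1-k/\sqrt{2n})$. Hence $D=n-1-\Sigma B_0\ge n^{5/6}/2$.

Choose primes $\ell_0\in(D/4,D/3)$ and $\ell\in(n^{2/3},2n^{2/3})$. Let $N$ be whichever of
$D-2\ell_0$ and $D-2\ell_0-\ell$ is odd; then $N\ge D/4$. By Vinogradov's theorem
\cite[Theorem 8.1]{nat}, at least $cN^2/\log^3N$ ordered triples of primes have sum $N$, where
$c>0$ is absolute. Only $O(n^{2/3}N)$ of them contain a repeated prime, the prime $\ell_0$, or a
prime less than $2n^{2/3}$. Consequently,
$$
D=2\ell_0+\ell_1+\ld+\ell_s,\qquad s\in\{3,4\},
$$
for some distinct primes $\ell_0,\ld,\ell_s$ greater than $n^{2/3}$.

Put $B^*=B_0\cup\{2\ell_0,\ell_1,\ld,\ell_s\}$. Its largest member is $2\ell_0>D/2$. To see that
$B^*$ is rigid, adjoin the new members one at a time. If $b\in\{\ell_i,2\ell_i\}$ is being adjoined
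and $B'$ is a nonempty subset of the current set, then $M=\lcm(B')$ is coprime with $\ell_i$ and
$M\ge\max\{4,\Sigma B'\}$. So $\lcm(M,b)\ge\ell_iM>M+2\ell_i\ge\Sigma B'+b$. Thus $B^*$ has all the
required properties.

The set $B^*$ determines $B_0$, which consists of its members not exceeding $n^{2/3}$. Each $B_0$
comes from at most $n^{k+2}$ sets $B$, and the bound follows.\epf

The last three lemmas of this section are needed only for Corollary~\ref{as}. For $\ve=+$, put
$$
a_n=\frac{q^n-1}{d(q-1)},\qquad a_{n-1}=\frac{q^{n-1}-1}{d}.
$$
These numbers are coprime \cite[Lemma 5]{z}. Let $T_n$ and $T_{n-1}$ be the images in $P$ of the
subgroups $\FF_{q^n}^\times$ and $\FF_{q^{n-1}}^\times\times1$ of $\GL_n(q)$. Each $T_b$ is cyclic
of order $da_b$, and $T_bL=P$.

\begin{lem}\label{tor}
Let $\ve=+$ and $b\in\{n-1,n\}$. If $a_b$ divides the order of $x\in A$, then $x$ lies in a
$P$-conjugate of $T_b$.
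\end{lem}
\pf Let $\rho$ be a prime modulo which $p$ has order $mb$, or $\rho=9$ if $(q,b)=(2,6)$. Then
$\rho$ divides $a_b$ and is coprime with $2m(q-1)$. An element of order $\rho$ in $\la x\ra$ lies
in $L$ and has a unique preimage $y\in S$ of order $\rho$. The algebra $E=\FF_q[y]$ is $\FF_{q^n}$
or $\FF_{q^{n-1}}\oplus\FF_q$, and $E^\times$ is the centralizer of $y$ in $\GL_n(q)$. So we may
assume that the centralizer in $P$ of the image of $y$ is $T_b$, and it remains to prove that
$x\in P$.

Let $x\in\vf^i\tau^jP$ with $j\in\{0,1\}$. Then $x$ is induced by $g\mapsto\sigma(g)^{(-1)^j}$,
where $\sigma$ is an automorphism or an antiautomorphism of the matrix ring that raises scalars to
the power $p^i$. Since $\sigma(y)=y^{(-1)^j}$, the map $\sigma$ preserves $E$. It acts on the
summand $\FF_{q^b}$ as $\lambda\mapsto\lambda^{p^l}$, where
$$
0\le l<mb,\qquad l\equiv i\pmod m,\qquad p^l\equiv(-1)^j\pmod\rho .
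$$
If $j=0$, then $l=0$ and $x\in P$. Suppose that $j=1$. Then $l=mb/2$. The case $j=0$ used only
that $x$ fixes $y$, so it gives $x^2\in C_{T_b}(x)$. This group has order dividing $p^l+1$, whence
$a_b\le2(q^{b/2}+1)$. But $a_b/(q^{b/2}+1)$ is at least $(q^2-1)/(q-1)>2$ for $b=n-1$, and at least
$(q^{5/2}-1)/(q-1)^2>2$ for $b=n$.\epf

\begin{lem}\label{shin}
Let $L=\LL_n(q)$, $q=q_0^k$ and $j\in\{0,1\}$, with $k$ even if $j=1$. Put $Q_0=(-1)^jq_0$, and let
$L_0$ be $\LL_n(q_0)$ if $j=0$ and $\UU_n(q_0)$ if $j=1$. Let $\delta$ and $\delta_0$ be the
automorphisms of $L$ and $L_0$ induced by $\diag(\lambda,1,\ld,1)$, with $\lambda$ of order $q-1$
and $|Q_0-1|$, respectively. Then, for every $i$, the element orders in the coset
$\vf^{m/k}\tau^j\delta^iL$ are exactly $k$ times those in the coset $\delta_0^iL_0$.
\end{lem}
\pf See \cite[Lemma 3.3(i),(ii)]{g17}.\epf

\begin{lem}\label{cent}
Let $\ve\in\{+,-\}$, let $r$ be a prime dividing $d$, and suppose that $n-1$ is not a power of $p$.
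For every $h\in P$ there is $h'\in hL$ such that $|h|$ divides $|h'|$ and $r$ divides $|C_P(h')|$.
\end{lem}
\pf Let $g\in\GL_n^\ve(q)$ be a preimage of $h$, and let $J_f$ denote a regular unipotent element
of $\GL_f^\ve(q)$. If a matrix is block-diagonal with at least two blocks, its image in $P$
commutes with an element of order $r$: take a scalar of order $r$ on one block and the identity on
the others. So we may take $h'=h$ if $g$ has at least two orbits of eigenvalues.

Suppose that there is one orbit, of length $c$ and multiplicity $f=n/c$. If $c=n$, then $h$ lies in
a torus of order $|(Q^n-1)/(Q-1)|$, which is divisible by $r$, and again $h'=h$ will do. If $c=1$,
then $h$ is unipotent. We take the image of $\diag(J_{n-1},1)$, which has the same order as $J_n$
because $n-1$ is not a power of $p$. If $1<c<n$, then $n=cf\ge c+f+1$ since $n\ge5$. We take the
image of $\diag(g_0,J_f,\lambda,1,\ld,1)$, where $g_0\in\GL_c^\ve(q)$ has the given orbit as its
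eigenvalues, and $\lambda$ makes the determinant equal to $\det g$. This matrix has eigenvalue $1$,
so its order, a multiple of $|g|$, is also the order of its image.\epf

\section{Weights of irreducible $\SL_n^\ve(q)$-modules}

All that we need from the representation theory of algebraic groups is the following statement
from \cite{z}, which rests on a result of Suprunenko and Zalesskii \cite[Proposition 2.3]{sz}.

\begin{lem}\label{wt}
An irreducible $FL$-module $W$ is the restriction to $S$ of a rational $\SL_n(F)$-module. There are
$k_0,\ld,k_{m-1}\in\{0,\ld,n-1\}$ such that, for all subsets $I_i\subseteq\{1,\ld,n\}$ with
$|I_i|=k_i$, the character
\begin{equation}\label{char}
\diag(\theta_1,\ld,\theta_n)\ \mapsto\ \prod_{i=0}^{m-1}\ \prod_{j\in I_i}\theta_j^{\,p^i}
\end{equation}
is a weight of this module. Moreover, $d$ divides $\sum k_ip^i$.
\end{lem}
\pf By Steinberg's theorems \cite[Theorems 41 and 43]{s}, $W$ is the restriction of
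$\bigotimes_{i<m}W_i^{(p^i)}$, where the $W_i$ are irreducible $p$-restricted modules and the
superscripts denote Frobenius twists. By \cite[Lemmas 13 and 14]{z}, the weights of $W_i$ include
those of $\wedge^{k_i}F^n$ for some $k_i\in\{0,\ld,n-1\}$. The last claim holds because
(\ref{char}) is trivial on the center of $S$.\epf

For a semisimple matrix $g$ of degree $f$ and determinant $1$, let $\Lambda(g)$ be the set of
$k\in\{0,\ld,f\}$ such that some $k$ of its $f$ eigenvalues have product $1$. This set is invariant
under $k\mapsto f-k$, and $\Lambda(\diag(g,g'))\supseteq\Lambda(g)+\Lambda(g')$. By construction,
\begin{equation}\label{lam}
\Lambda(g_b)\supseteq\{0,b\},\qquad\text{and}\qquad
\Lambda(g_b)\supseteq\{0,2,4,\ld,b\}\quad\text{for even }b.
\end{equation}

\begin{lem}\label{act}
Let $W$ and $k_i$ be as in Lemma~\ref{wt}, and let $g\in S$ be semisimple with $k_i\in\Lambda(g)$
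for all $i$.

$(i)$ The image of $g$ in $L$ is active on $W$.

$(ii)$ If $p=2$, $g=\diag(h,1,1)$ and $k_s-1\in\Lambda(h)$ for some $s$, then $L$ has an active
element of order $2|g|$.
\end{lem}
\pf $(i)$ Diagonalize $g$ in $\SL_n(F)$ and choose each $I_i$ so that the corresponding eigenvalues
have product $1$. The weight (\ref{char}) is then trivial on $g$, so $C_W(g)\ne0$.

$(ii)$ The subgroup $X=\SL_2^\ve(q)\cong\SL_2(q)$ acting on the last two coordinates centralizes
$g$. Take $c\in X$ with eigenvalues $\zeta^{\pm1}\ne1$, and diagonalize $g$ and $c$ simultaneously.
We can choose the sets $I_i$ as in $(i)$ so that $I_s$ contains $n-1$ but not $n$. Replacing $n-1$
by $n$ in $I_s$ gives a second weight that is trivial on $g$. The values of the two weights at $c$
have ratio $\zeta^{\pm2^{s+1}}\ne1$. Hence $X$ acts nontrivially on $C_W(g)$. Since $X$ is
generated by involutions, some involution $v\in X$ acts nontrivially there. The image of $gv$ has
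order $2|g|$, as $g$ has eigenvalue $1$, and it is active by Lemma~\ref{norm}$(ii)$.\epf

\section{Proofs of the main results}

We begin with Theorem~\ref{main}.

\pf By Lemma~\ref{norm}, we need an active element $h\in L$ with $p|h|\notin\om(A)$. Take a finite
nonzero $\FF_pL$-submodule $W_0$ of $W$. An element that is active on an irreducible submodule of
$W_0\otimes F$ is active on $W_0$, and hence on $W$. So we may assume that $W$ is an irreducible
$FL$-module, with $k_0,\ld,k_{m-1}$ as in Lemma~\ref{wt}. Lemma~\ref{wit} supplies the witnesses
for the elements $g_B$ below, and the claims about $\Lambda(g_B)$ follow from (\ref{lam}). We
postpone $\UU_6(2)$, $\UU_8(2)$ and $\UU_9(2)$ to case $(d)$.

$(a)$ {\it Let $n$ and $p$ be odd.} For $B=\{n-1\}$ we have $\Lambda(g_B)=\{0,\ld,n\}$. The image
of $g_B$ is active by Lemma~\ref{act}$(i)$, and $pt_B\notin\om(A)$ by Lemma~\ref{non}$(i)$.

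$(b)$ {\it Let $n$ be even.} Let $B=\{n/2-1,n/2\}$, with odd member $a$ and even member $b$. Both
are good, except possibly when $n=6$ and either $q$ is an odd prime or $Q=-9$. Outside these cases,
$\Lambda(g_B)$ contains $\{0,\ld,b+1\}$ and $\{a,\ld,n\}$, which cover $\{0,\ld,n\}$. We conclude
as in $(a)$.

If $n=6$ and $q$ is an odd prime, then $d$ is even, and so is $k_0$. The same lemmas now apply to
$B=\{6\}$.

If $L=\UU_6(9)$, then $d=2$ and $k_0\equiv k_1\pmod2$. Let $g\in S$ have eigenvalues
$\theta,\theta^2,\ld,\theta^6$, where $|\theta|=7$. If $k_0$ and $k_1$ are even, they lie in
$\Lambda(g)$. If they are odd, we can choose $I_0$ and $I_1$ with products $\theta^{-3}$ and
$\theta$, and then (\ref{char}) is trivial on $g$. So the image of $g$ is active. As $7$ is a
strong witness for $6$, Lemma~\ref{non}$(i)$ gives $21\notin\om(A)$.

$(c)$ {\it Let $n$ be odd and $p=2$.} Here $n\ge11$ if $Q=-2$. Put $B'=\{(n-1)/2,(n+1)/2\}$. If all
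$k_i$ lie in $\Lambda(g_{B'})$, we conclude as in $(a)$. So let $k_s\notin\Lambda(g_{B'})$, and let
$\kappa$ be whichever of $k_s$ and $n-k_s$ is even. Then $\kappa$ exceeds the even member of $B'$
by at least $2$, so $(n+3)/2\le\kappa\le n-1$.

Put $B=\{3\}$ if $n=5$, and $B=\{(n-3)/2,(n-1)/2\}$ otherwise. Let $a$ be the odd member of $B$ and
$b$ the even one, with $b=0$ if $n=5$. Write $g_B=\diag(h,1,1)$. The set $\Lambda(g_B)$ contains
$\{0,\ld,b+2\}$ and $\{a,\ld,n\}$. Since $a\le b+3$, it contains every $k_i$. The number
$n-1-\kappa$ is even and $0\le n-1-\kappa\le(n-5)/2\le b$. Hence $\Lambda(h)$ contains
$n-1-\kappa$ and, by symmetry, $\kappa-1$. One of these numbers is $k_s-1$. By
Lemma~\ref{act}$(ii)$ there is an active element of order $2t_B$, and $4t_B\notin\om(A)$ by
Lemma~\ref{non}$(ii)$.

$(d)$ {\it Let $Q=-2$ and $n\in\{6,8,9\}$.} There is only one number $k=k_0$, and $d$ divides it.

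Let $n=9$, so that $k\in\{0,3,6\}$. Let the eigenvalues of $g\in S$ be the orbit of an element of
order $19$, which has length $9$. Since $19$ divides $1+Q^3+Q^6$, this orbit splits into triples
with product $1$. Thus $k\in\Lambda(g)$, and $38\notin\om(A)$ by Lemma~\ref{non}$(i)$ with
$B=\{9\}$.

Let $n=8$. If $k\in\{0,1,7\}$, we use $g_B$ with $B=\{7\}$. Otherwise take $\theta$ of order $5$
and $\eta$ of order $9$, and put $\rho=\eta^3$. For $c\in\{1,\rho\}$ there is $g\in S=L$ of order
$45$ with eigenvalues
$$
c\theta,\ c\theta^2,\ c\theta^3,\ c\theta^4,\quad\eta,\ \eta^{-2},\ \eta^4,\quad(c\rho)^{-1}.
$$
We have $2,4,6\in\Lambda(g)$ if $c=1$, and $3,5\in\Lambda(g)$ if $c=\rho$. Since $45$ carries
$\{3,4\}$, Lemma~\ref{non}$(i)$ gives $90\notin\om(A)$.

Let $n=6$, so that $k\in\{0,3\}$. If $k=0$, we use $g_B$ with $B=\{5\}$. If $k=3$, then
Lemma~\ref{act}$(ii)$ applied to $g_{\{4\}}$ gives an active element of order $10$. We check that
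$20\notin\om(A)$. A Sylow $5$-subgroup $Y$ of $A$ has order $5$, and $C_P(Y)$ is a quotient of
$\ZZ_{15}\times\GL_2^-(2)$, a group of order $270$. So the Sylow $2$-subgroups of $C_A(Y)$ have
order at most $4$. On the other hand, $A$ contains ${\rm Sp}_6(2)\times\ZZ_2$ (see \cite{atl}), and
hence ${\rm Sp}_4(2)\times{\rm Sp}_2(2)\times\ZZ_2$, where an element of order $5$ centralizes a
four-group. Therefore $C_A(Y)$ has no element of order $4$.\epf

Next we prove Theorem~\ref{many}.

\pf Let $B$ be one of the sets in Lemma~\ref{count}$(ii)$, and let $b=\max B$. The members of $B$
are good by Lemma~\ref{wit}. The block $g_b$ and the eigenvalue $1$ show that
$\{0,\ld,b+1\}\subseteq\Lambda(g_B)$. The other blocks have size less than $b$, so adjoining them
one at a time gives $\Lambda(g_B)=\{0,\ld,n\}$. Thus the image of $g_B$ is active on every
irreducible $FL$-module, and hence on $W$. By Lemmas \ref{norm} and \ref{non}$(i)$,
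$$
pt_B\in\om(W\sd L)\setminus\om(A).
$$
So $pt_B$ divides some $N\in\mu(W\sd L)\setminus\om(A)$.

We bound the number of sets $B$ that give the same $N$. Fix $x\in L$ of order $N$ or $N/p$. For
each such $B$, the number $t_B$ divides $|x|$, and Lemma~\ref{orb}$(iii)$ applies with $\Delta=1$.
The orbits $O_j$ depend only on $x$. Hence $B$ is determined by one index $j$ and a set of divisors
of $|O_j|$, which leaves at most $\exp(O(n^{1/3}))$ possibilities. It follows that
$$
|\mu(W\sd L)\setminus\om(A)|\ge R(n)\exp(-O(n^{1/3}\log n)),
$$
and Lemma~\ref{count}$(i)$ finishes the proof.\epf

We now derive Corollary~\ref{as}.

\pf Put $H_0=H\cap P$ and $e=|H_0:L|$. For $b\in\{n-1,n\}$ we have $|T_b\cap H_0|=ea_b$. So, by
Lemma~\ref{tor},
\begin{equation}\label{mx}
\text{every multiple of $a_b$ in $\om(H)$ divides $ea_b$.}
\end{equation}

Suppose that $H$ has a proper cover $G$ with $\om(G)=\om(H)$. Take one of least order, with kernel
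$K$. By the Frattini argument, the normalizer of a nontrivial Sylow subgroup of $K$ is again such a
cover, so $K$ is nilpotent. By minimality, $K$ is a minimal normal subgroup, and hence an
elementary abelian $r$-group. Theorem~\ref{main} and Lemma~\ref{norm}$(i)$ show that $r\ne p$.

Next we use a Frobenius subgroup, as in \cite{m94} and \cite{z}. The group $H_0$ contains a
Frobenius group with elementary abelian kernel $U\le L$ of order $q^{n-1}$ and complement
$T_{n-1}\cap H_0=\la h\ra$. If $L$ acts nontrivially on $K$, then so does $U$. After extension of
scalars, $\la h\ra$ permutes the eigenspaces for the nontrivial characters of $U$ in regular
orbits. So $h$ is active and $rea_{n-1}\in\om(H)$, contrary to (\ref{mx}).

Thus $L$ acts trivially, and all its $r'$-elements are active. One of the numbers $a_b$ is coprime
with $r$, so $ra_b\in\om(H)$, and $r$ divides $e$ by (\ref{mx}). This proves $(i)$. If $n-1=p^s$,
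we also get $rp^{s+1}\in\om(H)$. But the elements of order $p^{s+1}$ in $P$ are regular unipotent,
and their centralizers in $P$ are $p$-groups. This proves $(iii)$.

For $(ii)$, let $r$ be a prime dividing $e$. Let $W$ be the subgroup of order $r$ in the cyclic
group $H_0/L$, with $H$ acting by conjugation. Each element acts on $W$ as multiplication by its
exponent. We claim that $\om(W\sd H)=\om(H)$. Let $x\in H$ be active on $W$, which means that $x$
acts trivially and $r\nmid|x|$. By Lemma~\ref{norm}$(i)$, it suffices to show that $r|x|\in\om(H)$.

Replacing $x$ by another generator of $\la x\ra$, we may assume that
$x\in\vf^{m/k}\tau^j\delta^iL$, where $k$ divides $m$ and $j\in\{0,1\}$. Then
$Q_0=(-1)^jp^{m/k}\equiv1\pmod r$. If $j=1$ and $k$ is odd, then $1\equiv Q_0^k=-q\equiv-1\pmod r$.
This gives $r=2$, although $|x|$ is even. Hence $Q_0^k=q$, and Lemma~\ref{shin} applies. In its
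notation, $|x|=k|h|$ for some $h\in\delta_0^iL_0$.

Put $P_0=\la L_0,\delta_0\ra$. We have $(q-1)/(Q_0-1)\equiv k\not\equiv0\pmod r$. So the divisor
$|P_0:L_0|=\gcd(n,Q_0-1)$ of $d$ has the same $r$-part as $d$. It follows that $L_0$ has index $r$
in $L_1=\la L_0,\delta_0^{d/r}\ra$, and that $L_1$ contains every element of order $r$ of $P_0$.
Since $\delta^{d/r}\in H$, Lemma~\ref{shin} gives $k|w|\in\om(H)$ for all $w\in hL_1$. Now take
$h'\in hL_0$ from Lemma~\ref{cent} applied to $P_0$. Either $h'$, or its product with an element of
order $r$ centralizing it, has order divisible by $r|h|$, and both lie in $hL_1$. Thus
$r|x|\in\om(H)$.\epf

It remains to prove Proposition~\ref{exc}. We use two elementary facts about a unipotent operator
$v$. If $(v-1)^a=0$ on $U$ and $(v-1)^b=0$ on $U'$, then $(v-1)^{a+b-1}=0$ on $U\otimes U'$. If
$\dim U=f\ge2$, then $(v-1)^{2f-3}=0$ on $\wedge^2U$.

\pf $(i)$ Here $L=S$, and we must show that $2|g|\in\om(A)$ for every active $g\in L$.

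Let $L=\UU_5(2)$. By \cite{atl}, $\mu(L)=\{8,11,12,15,18\}$ and $10,16,24\in\om(A)$. So it suffices
to see that elements of order $11$, $15$ and $18$ do not have eigenvalue $1$. For order $11$, the
eigenvalues form one orbit of length $5$. For order $15$, they are $c\theta,\ld,c\theta^4,c^{-1}$
with $|\theta|=5$ and $|c|=3$. For order $18$, they are $\eta,\eta^{-2},\eta^4,\eta^3,\eta^3$ with
$|\eta|=9$.

Let $L=\UU_7(2)$. By Lemma~\ref{spec}, $\mu(L)=\{24,36,43,45,60,63,66\}$. Also $14,16\in\om(A)$,
because $\tau$ centralizes the permutation matrices and $A$ contains $\Aut\UU_5(2)$. Odd powers of
active elements are active. So it suffices to show that no element $g$ of order $20$, $21$, $22$,
$24$, $36$, $43$ or $45$ is active. Let $s$ and $v$ be the semisimple and unipotent parts of $g$,
and let $V_\theta$ be the eigenspaces of $s$ over $F$. The fixed space of $s$ on $W\otimes F$ is the
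direct sum of the $v$-invariant spaces $\wedge^2V_1$ and $V_\theta\otimes V_{\theta^{-1}}$, one for
each pair $\theta^{\pm1}\ne1$. We apply Lemma~\ref{norm}$(ii)$.
\begin{itemize}
\item For order $43$ there is a single orbit. For order $21$ there is an orbit of elements of order
$21$ and the simple eigenvalue $1$. For order $45$ there are two orbits, of elements of orders $15$
and $9$. Since $-1$ is not a power of $-2$ modulo $43$ or $3$, the fixed space is zero in each
case.
\item For order $22$ the fixed space has dimension $1$. For order $20$ each summand has dimension
at most $3$.
\item For order $36$, some $V_\theta$ has dimension at least $3$. So exactly three eigenvalues have
order $9$, and the other four are cube roots of unity with product different from $1$. Again each
summand has dimension at most $3$.
\item For order $24$ we have $\dim V_1\le5$, and $(v-1)^7=0$ on each summand.
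\end{itemize}

$(ii)$ Choose $s$ with $2^s>(p+1)^4$, and let $m$ be any multiple of $6^s$. Put $N=(p+1)^2/4$ and
$$
W=V\otimes(\wedge^2V)^{(p)}\otimes V^{(p^2)}\otimes{\det}^{-N},
$$
where $V=\FF_{q^2}^4$ is the natural module for $\GL_4^\ve(q)$. Scalars act trivially, so $W$ is a
$P$-module. For unipotent $v$ we have $(v-1)^{11}=0$ on $W$. Since $p\ge13$, every active element
is semisimple. Also $p(q^2-1)\in\om(P)$, as a matrix with two blocks of size $2$ shows. It therefore
suffices to prove that $C_W(g)=0$ whenever $g\in P$ is an $r$-element, $r\ne p$, whose order does
not divide $q^2-1$. Lift $g$ to an $r$-element of $\GL_4^\ve(q)$. It has an orbit of eigenvalues of
length $b\in\{3,4\}$.

Suppose that $r$ divides $q^2-1$. Then $(r,b)=(2,4)$ or $(3,3)$. In the first case $|g|$ divides
the $2$-part of $(Q+1)(Q^2+1)$, which divides $q^2-1$, a contradiction. In the second case $3$
divides $Q-1$, so $\ve=+$ because $q$ is a square. After scaling, the eigenvalues are
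$\theta,\theta^q,\theta^{q^2},1$, where $\theta$ is a $3$-element of $\FF_{q^3}\setminus\FF_q$.
Then $\lambda=\theta^3$ generates the Sylow $3$-subgroup of $\FF_q^\times$, whose order exceeds
$3^s$. The eigenvalues of $g^3$ on $W$ are $\lambda^{N-w}$, where $w=w_0+w_1p+w_2p^2$ with
$w_i\in\{0,1\}$. Since $p+1<N<p^2$, we have $0<|N-w|<3^s$. So $C_W(g^3)=0$.

Suppose that $r$ does not divide $q^2-1$. We may assume that $|g|=r$, and $Q$ has order $b$ modulo
$r$. The order of $p$ modulo $r$ is then divisible by $2^s$ or $3^s$, so $r>(p+1)^4$. The lift of
$g$ has determinant $1$ and eigenvalues $\theta^{\alpha(Q)}$. Here $|\theta|=r$, and $\alpha$ runs
over the set of polynomials $\mathcal E=\{1,X,X^2,X^3\}$ if $b=4$, and $\mathcal E=\{0,1,X,X^2\}$
if $b=3$. Each eigenvalue of $g$ on $W$ is $\theta^{f(Q)}$, where $f=\alpha+p\beta+p^2\gamma$ with
$\alpha,\gamma\in\mathcal E$ and $\beta$ a sum of two distinct members of $\mathcal E$.

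Let $\xi$ be a primitive complex $b$th root of unity. Then $|f(\xi)|\le(p+1)^2$. Moreover,
$f(\xi)\ne0$: if $\gamma\ne0$ this follows from $p^2>2p+1$, while if $\gamma=0$ then $b=3$ and
$|\beta(\xi)|=1$. If $r$ divided $f(Q)$, the homomorphism $\ZZ[\xi]\to\FF_r$ with $\xi\mapsto Q$
would send $f(\xi)$ to zero. Then $r$ would divide the positive integer $|f(\xi)|^2\le(p+1)^4$,
which is impossible. Hence $C_W(g)=0$.\epf

\end{document}
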